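\documentclass[oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Anomalous dissipation for forced SQG]{Anomalous dissipation for forced SQG up to the Onsager exponent $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weak solutions of the surface quasi-geostrophic (SQG) equation satisfy the $L^2$ balance if they have more than $\frac13$ of a derivative in $L^3_{t,x}$. We prove that this exponent is sharp for the forced equation. We construct a bounded solution $\theta\in L^3_tC_x^{1/3-}$ which starts from a plane wave and loses its whole $L^2$ norm in finite time. The force lies in $L^1_tL^p_x$ for all $p<\infty$, is arbitrarily small in $L^1_tL^2_x$, and does no net work. This solution is a limit of smooth viscous solutions, with the same datum and strongly convergent forces, whose dissipation does not vanish with the viscosity. For each $\alpha<\frac13$ we also obtain a bounded solution in $C^0_tB^{\alpha}_{3,\infty}$, with an integrable force, which violates the balance.
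\end{abstract}

\subjclass[2020]{35Q35, 35Q86, 76F02}

\maketitle

\section{Introduction}

\subsection{Overview}

The subject of this paper is the forced surface quasi-geostrophic equation
\begin{equation}\label{sqg}
\begin{split}
\partial_t\theta+u\cdot\nabla\theta+\nu\Lambda^\gamma\theta&=f,\\
u&=\nabla^\perp\Lambda^{-1}\theta
\end{split}
\end{equation}
for a mean-zero scalar $\theta$ on $\T^2=\R^2/\Z^2$. Here $\Lambda=(-\Delta)^{1/2}$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\nu\geq0$ and $0<\gamma\leq2$. See \cite{CMT,HPGS} for the geophysical background and for the analogy with the 3D Euler equation. Smooth solutions obey
\begin{equation}\label{balance}
\frac12\|\theta(t)\|_{L^2}^2+\nu\int_0^t\|\Lambda^{\frac\gamma2}\theta\|_{L^2}^2\,dt'
=\frac12\|\theta(0)\|_{L^2}^2+\int_0^t\!\!\int_{\T^2}f\theta\,dx\,dt',
\end{equation}
and a similar identity for the Hamiltonian $\frac12\|\Lambda^{-1/2}\theta\|_{L^2}^2$. In the phenomenology of SQG turbulence \cite{Blu,HPGS}, the Hamiltonian moves to large scales. The $L^2$ norm moves to small scales, where it is dissipated at a rate that stays positive as $\nu\to0$. This last assertion is the zeroth law of turbulence for SQG.

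There are accordingly two Onsager conjectures for SQG, both stated in \cite{IL}. The first puts the threshold for conservation of the Hamiltonian at $\theta\in C^0$. Conservation for $\theta\in L^3_{t,x}$ is due to Isett and Vicol \cite{IV}, and the first nonconservative solutions are those of \cite{BSV,IM}. With the help of a force, Dai and Peng \cite{DP} and Bulut, Huynh and Palasek \cite{BHP} brought convex integration up to $C^{0-}$. The conjecture was then proved without force by Dai, Giri and Radu \cite{DGR} and by Isett and Looi \cite{IL}. Nonconservative solutions with $\theta\in L^{4/3+}$ were recently found in \cite{BJN}. Above $C^0$, Castro, Faraco, Mengual and Solera \cite{CFMS} proved non-uniqueness for the forced equation in all supercritical spaces. Their solutions are renormalized and satisfy \eqref{balance}.

The second conjecture concerns the quantity that actually cascades to small scales. It puts the threshold for \eqref{balance}, with $\nu=0$, at the exponent $\frac13$. Its conservative half follows from the argument of Constantin, E and Titi \cite{CET}; see Wu \cite{Wu}. For the other half we know of no bounded weak solution that violates \eqref{balance}, either without force or with an integrable one. The existing convex integration schemes stop short of bounded solutions. A basic obstacle is that the nonlinearity is weakly continuous on such solutions \cite{Res,IV}, so fine oscillations of bounded amplitude leave no trace at large scales.

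Nor are we aware of a deterministic example of the zeroth law for SQG. With a fixed critical damping and a steady force, the long time average of the viscous dissipation vanishes in the inviscid limit \cite{CTV}. The flux laws of \cite{LLW} take a weak form of anomalous dissipation as a hypothesis. With rough transport noise, \cite{GLP} proves anomalous regularization for SQG and anomalous dissipation of enstrophy for 2D Euler. Much more is known for the forced 3D Navier--Stokes equations. Anomalous dissipation was obtained by Bru\`e and De Lellis \cite{BDL}, in $L^3_tC_x^{1/3-}$ in \cite{BCCDS}, and in further forms in \cite{Che,CP}. These examples rest on flows in which one velocity component is a passive scalar. SQG has no passive component: the scalar to be dissipated generates a velocity as large as itself.

We prove that $\frac13$ is the exact threshold for the forced equation, both in $L^3_tC^\alpha_x$ and in $C^0_tB^\alpha_{3,\infty}$. We also give an example of the zeroth law with viscous solutions bounded in $L^3_tC_x^{1/3-}$.

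\subsection{Notion of weak solutions and main results}

\begin{Definition}\label{def-weak}
Let $f\in L^1(\T^2\times[0,T])$. A weakly continuous mean-zero function $\theta:[0,T]\to L^2(\T^2)$ is a weak solution of \eqref{sqg} if
\[
\int_{\T^2}\theta\psi\,dx\,\Big|_0^t=\int_0^t\!\!\int_{\T^2}\Big(\theta\,(\partial_t\psi+u\cdot\nabla\psi-\nu\Lambda^\gamma\psi)+f\psi\Big)\,dx\,dt'
\]
for all $t\in[0,T]$ and all $\psi\in C^\infty(\T^2\times[0,T])$.
\end{Definition}

We write $\|\cdot\|_p$ for the norm of $L^p(\T^2)$. For $0<\alpha<1$ we set
\[
\|F\|_{B^\alpha_{r,\infty}}=\|F\|_r+\sup_{z\neq0}|z|^{-\alpha}\|F(\cdot+z)-F\|_r .
\]
The initial datum in all three theorems is the steady plane wave
\begin{equation}\label{datum}
\theta_{\rm in}(x)=\cos\big(2\pi\lambda_{\rm in}(x_1+x_2)\big),\qquad \tfrac12\|\theta_{\rm in}\|_2^2=\tfrac14,
\end{equation}
for a sufficiently large integer $\lambda_{\rm in}$.

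\begin{Theorem}\label{thm-inviscid}
Let $\varepsilon>0$ and $\nu=0$. There are a force $f$ with $\|f\|_{L^1_tL^2_x}\leq\varepsilon$ and a weak solution $\theta$ of \eqref{sqg} on $[0,2]$, with a datum of the form \eqref{datum}, such that $|\theta|\leq1+\varepsilon$, both $\theta$ and $f$ are smooth for $t<1$, and
\[
\theta(t)=f(t)=0\quad\text{for }t\geq1,\qquad \int_0^1\!\!\int_{\T^2}f\theta\,dx\,dt=0 .
\]
In particular \eqref{balance} fails for all $t\geq 1$. In addition, either one of the following can be arranged.
\begin{itemize}
\item[(a)] $f\in L^1_tL^p_x$ for all $p<\infty$, and $\theta,u\in L^r_tC^\alpha_x$ whenever $1\leq r<\infty$ and $0<\alpha<\frac1r$. Thus $\theta\in L^3_tC^\alpha_x$ for every $\alpha<\frac13$.
\item[(b)] $f\in C^0_tL^p_x$ for all $p<\infty$, and $\|f\|_{C^0_tL^2_x}\leq\varepsilon$.
\end{itemize}
\end{Theorem}

The energy lost by this solution is exactly what viscosity dissipates in the inviscid limit.

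\begin{Theorem}\label{thm-viscous}
Let $0<\gamma\leq2$ and let $(\theta,f)$ be the pair constructed for Theorem \ref{thm-inviscid}. For every sufficiently small $\nu>0$ there are a smooth force $f^\nu$, vanishing for $t\geq1$, and a smooth solution $\theta^\nu$ of \eqref{sqg} on $[0,2]$ with force $f^\nu$ and the same datum $\theta_{\rm in}$, such that $|\theta^\nu|\leq1+\varepsilon$ and
\begin{equation}\label{zeroth}
\lim_{\nu\to0}\ \nu\int_0^2\|\Lambda^{\frac\gamma2}\theta^\nu\|_2^2\,dt=\frac12\|\theta_{\rm in}\|_2^2 .
\end{equation}
In case {\rm(a)}, $f^\nu\to f$ in $L^1_tL^p_x$ for all $p<\infty$, and $\theta^\nu\to\theta$ in $L^r_tC_x^\alpha$ whenever $1\le r<\infty$ and $0<\alpha<\min\{1,\gamma\}/r$. In case {\rm(b)}, $f^\nu\to f$ in $L^p_{t,x}$ for all $p<\infty$.
\end{Theorem}

The loss need not occur at a single time. At the price of less integrability for the force, the regularity can be made uniform in time.

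\begin{Theorem}\label{thm-uniform}
Let $\varepsilon>0$, $0<\sigma<1$ and $\nu=0$. There are $p>1$, a force $f\in L^\infty_tL^p_x$ with $\|f\|_{L^1_{t,x}}\leq\varepsilon$, and a weak solution $\theta$ of \eqref{sqg} on $[0,1]$, with a datum of the form \eqref{datum}, such that $|\theta|\leq1+\varepsilon$, $\theta(1)=0$ and
\[
\theta\in C^0_tB^\alpha_{r,\infty}\qquad\text{whenever }1\leq r<\infty\text{ and }0<\alpha<\frac\sigma r .
\]
\end{Theorem}

Here the work of the force is at most $\varepsilon(1+\varepsilon)$ in absolute value, so \eqref{balance} fails for small $\varepsilon$. As $\sigma\to1$ the regularity approaches $C^0_t(B^{1/3}_{3,\infty}\cap H^{1/2})$, as in the intermittent Onsager theorem of Novack and Vicol \cite{NV} for the Euler equation.

The following standard statement shows that the exponent $\frac13$ cannot be raised in any of the three theorems. Its proof is that of \cite{CET,Wu}.

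\begin{Proposition}\label{prop-rigid}
Let $\frac13<\alpha<1$.
\begin{itemize}
\item[(i)] Let $\theta\in L^3_tB^\alpha_{3,\infty}$ be a weak solution with $\nu=0$. If $f\in L^1_tL^2_x$, or if $\theta$ is bounded, then \eqref{balance} holds for every $t$.
\item[(ii)] Let $\theta^\nu$ be smooth solutions on $[0,T]$ with a common datum, bounded in $L^3_tB^\alpha_{3,\infty}$, whose forces converge in $L^1_tL^2_x$ as $\nu\to0$. Then $\nu\int_0^T\|\Lambda^{\gamma/2}\theta^\nu\|_2^2\,dt\to0$.
\end{itemize}
\end{Proposition}

\begin{Remark}
The space $L^1_tL^2_x$ is the natural class of forces for \eqref{balance}. The high frequency part of such a force does vanishing work, so the loss is caused by the nonlinear flux. A force of this class does not create an anomaly by itself. For the 2D Euler equation with vorticity in $L^\infty_tL^2_x$ and a vorticity source in $L^1_tL^2_x$, the enstrophy balance always holds, by the theory of DiPerna and Lions \cite{DL}.
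\end{Remark}

\begin{Remark}
We do not prove the second conjecture in the form stated in \cite{IL}, which asks for $f=0$ and $\theta\in L^\infty_tC^\alpha_x$. Our force is unbounded. As in \cite{BDL,BCCDS}, the forces in Theorem \ref{thm-viscous} depend on $\nu$.
\end{Remark}

Section \ref{sec-scheme} describes the scheme, and Section \ref{sec-heur} explains the choice of scales. Section \ref{sec-prep} collects the tools and states the iteration step, which is proved in Section \ref{sec-prop}. The results above are deduced in Section \ref{sec-proofs}.

\section{A cascade scheme for the forced equation}\label{sec-scheme}

As in \cite{DP}, we work with a stream function $\eta$, so that $\theta=\Lambda\eta$ and $u=\nabla^\perp\eta$. Write $\{F,G\}=\nabla^\perp F\cdot\nabla G$. Every smooth $\eta$ gives a solution of the inviscid equation with the force
\begin{equation}\label{force}
\F[\eta]=\partial_t\Lambda\eta+\{\eta,\Lambda\eta\}.
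\end{equation}
The aim is to connect the steady states $\theta=\cos(k\cdot x)$ and $\theta=\cos(2k\cdot x)$, in a time not much longer than $|k|^{-1}$, by a path along which $\F[\eta]$ is small in $L^1_tL^p_x$. Infinitely many such steps then carry the $L^2$ norm to infinite frequency in finite time. A step is built from three observations.

First, a linear shear flow changes the wave vector of a plane wave and keeps it plane \cite{Kel}. A periodic sawtooth shear of period $L$ is linear away from its slip lines, and it has small amplitude if $L$ is small. We use the force to remove the wave from thin layers around the slip lines. When the slip has reached a whole number of wavelengths, the pieces fit together again and the force refills the layers.

Second, cutting the wave off creates very little self-interaction. For a wave $a\cos\phi$ with $\nabla\phi$ constant in space, the scalar is proportional to the stream function up to an error containing one derivative of $a$. This error has the same phase $\phi$. Since $\{\phi,\phi\}=0$, the bracket in \eqref{force} gains a second slow derivative.

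Third, the shear has a scalar of its own, which is advected by the much larger velocity of the wave. This term is not small. It has the form of a transport of the wave, however, and a small correction of the shear cancels it exactly.

Mixing by infinitely many ever faster steps goes back to Aizenman \cite{Aiz} and Depauw \cite{Dep}, and alternating shears were used for anomalous dissipation of passive scalars in \cite{DEIJ}. Connecting flows of an ideal fluid by an arbitrarily small force is an idea of Shnirelman \cite{Shn}. Forced solutions that pass energy from one frequency to the next appear in Cheskidov and Luo \cite{CL}. The viscous solutions are obtained, as in \cite{BDL,Che}, by stopping the cascade at a frequency that depends on $\nu$. For Theorem \ref{thm-uniform} we process different parts of the torus at different times, in the spirit of the asynchronous construction of \cite{BCK}.

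\section{Heuristics for the choice of scales}\label{sec-heur}

This section is motivation only and is not used in the proofs.

Consider a wave of amplitude one and frequency $\lambda$. Let $w$ be the width of the removed layers, $L$ their spacing, and $\tau$ the duration of a step. The shear has amplitude $L/\tau$. The three main costs in $L^1_tL^p_x$ are roughly
\[
\underbrace{(w/L)^{1/p}}_{\text{cutting and refilling}},\qquad
\underbrace{L/\tau}_{\text{creating the shear}},\qquad
\underbrace{\tau/(\lambda w^2)}_{\text{self-interaction}} .
\]
They are all small if $w\ll L\ll\tau\ll\lambda w^2$, which is possible as soon as $\lambda w\gg1$. A self-interaction of first order would cost $\tau/w$, and no choice of scales would work.

Since $\lambda w$ may grow slowly, we can take $\tau=\lambda^{-1+o(1)}$. A step then contributes $\tau\lambda^{3\alpha}=\lambda^{3\alpha-1+o(1)}$ to $\int\|\theta\|_{C^\alpha}^3\,dt$. This is summable over dyadic $\lambda$ for every $\alpha<\frac13$.

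\section{Technical preparation}\label{sec-prep}

\subsection{Scales and cutoffs}

A triple $(\lambda,N,I)$ is called \emph{admissible} if $\lambda$ and $N\geq16$ are powers of $2$, and $I\subset[0,1)$ is a half-open dyadic interval of length $\ell\geq N^{11}/\lambda$. We then set
\begin{equation}\label{scales}
w=\frac{N^6}{\lambda},\qquad L=\frac{N^7}{\lambda},\qquad \tau=\frac{N^{11}}{\lambda},\qquad S_I=I\times\T .
\end{equation}
Thus $w<L<\tau\leq\ell\leq1$, and $\lambda L$, $\ell/L$, $1/L$ are integers. We will often use
\begin{equation}\label{identities}
\frac{L^2}{\tau}=\frac{w}{N^{3}},\qquad \frac1{\lambda w^2}=\frac{1}{N^6w}=\frac1{N\tau}.
\end{equation}
Only the case $\ell=1$ is needed for Theorems \ref{thm-inviscid} and \ref{thm-viscous}.

Fix a smooth nondecreasing function $\zeta$ with $\zeta=0$ on $(-\infty,\frac13]$ and $\zeta=1$ on $[\frac23,\infty)$. Define
\[
\chi_i(y)=\zeta\big(N\dist(y,\Z)-i\big),\qquad i=1,2 .
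\]
These functions are smooth and $1$-periodic, vanish within distance $1/N$ of $\Z$, and satisfy $|\chi_i^{(n)}|\lesssim N^n$. Moreover $\chi_1=1$ near $\supp\chi_2$, and $\chi_2=1$ except on a set of measure at most $6/N$ in each period. If $\ell<1$, put
\[
A_{I,N}(x)=\mathbf 1_I(x_1)\chi_2(x_1/\ell),\qquad B_{I,N}(x)=\mathbf 1_I(x_1)\chi_1(x_1/\ell).
\]
If $\ell=1$, put $A_{I,N}=B_{I,N}=1$. The \emph{resting wave} is the stream function
\begin{equation}\label{resting}
W[\lambda,N,I]=|k_\lambda|^{-1}A_{I,N}\cos(k_\lambda\cdot x),\qquad k_\lambda=2\pi\lambda(1,1).
\end{equation}

In Sections \ref{sec-prep} and \ref{sec-prop}, constants depend only on $\zeta$, $\gamma$ and the number of derivatives taken. They do not depend on $\lambda$, $N$, $I$ or $p$.

\subsection{Bounds for the fractional Laplacian}

\begin{Lemma}\label{le-frac}
Let $F\in C^\infty(\T^2)$, $1\leq p\leq\infty$, $0<\gamma\leq2$ and $d>0$. Then
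\begin{equation}\label{interp}
\|\Lambda^\gamma F\|_p\lesssim d^{-\gamma}\|F\|_p+d^{2-\gamma}\|\nabla^2F\|_p .
\end{equation}
If $\Omega\subset\T^2$ is at distance at least $d$ from $\supp F$, then
\begin{equation}\label{tail}
\|\Lambda F\|_{L^p(\Omega)}\lesssim d^{-1}\|F\|_p .
\end{equation}
\end{Lemma}

\begin{proof}
The case $\gamma=2$ of \eqref{interp} is clear. For $\gamma<2$,
\[
\Lambda^\gamma F(x)=c_\gamma\int_{\R^2}\frac{2F(x)-F(x+z)-F(x-z)}{|z|^{2+\gamma}}\,dz .
\]
Splitting the integral at $|z|=d$ and using Minkowski's inequality gives \eqref{interp}. For $x\in\Omega$ only the region $|z|\geq d$ contributes, which gives \eqref{tail}.
\end{proof}

\subsection{Microlocal lemma}

The next lemma is a second order version, for linear phases, of the microlocal lemma of \cite{IV}. For $k\in\R^2\setminus\{0\}$ let
\[
\hat k=k/|k|,\qquad \nabla_k=\nabla-ik,\qquad M_k=\Lambda+i\hat k\cdot\nabla .
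\]
The vector $k$ need not belong to $2\pi\Z^2$.

\begin{Lemma}\label{le-micro}
For all $Z\in C^\infty(\T^2;\mathbb C)$ and $1\leq p\leq\infty$,
\[
\|M_kZ\|_p\lesssim|k|^{-1}\|\nabla_k^2Z\|_p .
\]
\end{Lemma}

\begin{proof}
The symbols of $M_k$ and $\nabla_k$ are $|\xi|-\hat k\cdot\xi$ and $i(\xi-k)$. Convolution with a kernel in $L^1(\R^2)$ is bounded on $L^p(\T^2)$. It therefore suffices to write
\begin{equation}\label{division}
|\xi|-\hat k\cdot\xi=\sum_{j,l=1}^2(\xi-k)_j(\xi-k)_l\,m_{jl}(\xi),\qquad \xi\in\R^2,
\end{equation}
where the kernel of each $m_{jl}$ has $L^1(\R^2)$ norm at most $C/|k|$. By rotation and scaling in $\R^2$ we may assume $k=(1,0)$.

Take $\varphi\in C_c^\infty(B_{1/2}(k))$ equal to $1$ near $k$. The left side of \eqref{division} is smooth on $B_{1/2}(k)$ and vanishes at $k$ together with its gradient. By Taylor's formula, \eqref{division} holds in this ball with some smooth coefficients $\widetilde m_{jl}$. Hence it holds on $\R^2$ with
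\[
m_{jl}=\varphi\,\widetilde m_{jl}+(1-\varphi)\,(|\xi|-\xi_1)\,\frac{(\xi-k)_j(\xi-k)_l}{|\xi-k|^4}.
\]
This function is smooth away from the origin, and
\[
|\nabla^nm_{jl}(\xi)|\lesssim|\xi|^{-n}\min\{|\xi|,|\xi|^{-1}\},\qquad n\geq0 .
\]
Its dyadic piece at $|\xi|\sim2^q$, $q\in\Z$, therefore has a kernel of $L^1$ norm at most $C2^{-|q|}$. These bounds are summable.
\end{proof}

\subsection{Main iteration step}

\begin{Proposition}\label{prop-main}
Let $(\lambda,N,I)$ be admissible and $N'\in\{N,2N\}$. Let $\mathcal P$ consist either of $I$ alone or of the two halves of $I$. There is $\eta\in C^\infty(\T^2\times[0,5\tau])$, vanishing outside $S_I$, with
\[
\eta=W[\lambda,N,I]\ \text{ near }t=0,\qquad
\eta=\sum_{I'\in\mathcal P}W[2\lambda,N',I']\ \text{ near }t=5\tau,
\]
such that for all $t\in[0,5\tau]$, $1\leq p\leq\infty$ and $0\leq n\leq2$,
\begin{gather}
|\eta|\lesssim\tau,\qquad |\Lambda\eta|\leq\mathbf 1_{S_I}+CN^{-3},\label{P-sup}\\
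\|\nabla^{n+1}\eta\|_p+\|\nabla^n\Lambda\eta\|_p\lesssim\lambda^n\ell^{1/p},\label{P-der}\\
\|\F[\eta]\|_p+\|\nabla\Lambda\eta\|_{L^p(\T^2\setminus S_I)}\lesssim\frac1\tau\Big(\frac\ell N\Big)^{1/p}.\label{P-force}
\end{gather}
\end{Proposition}

Taking $t=0$ shows that the time-independent function $W[\lambda,N,I]$ also satisfies \eqref{P-sup}--\eqref{P-force}.

\section{Proof of Proposition \ref{prop-main}}\label{sec-prop}

\subsection{Building blocks}

Write $A=A_{I,N}$, $B=B_{I,N}$ and $A'=\sum_{I'\in\mathcal P}A_{I',N'}$. For $i=1,2$ set
\[
y_i=x_i-L\lfloor x_i/L\rfloor,\qquad A_i=A\,\chi_2(x_i/L),\qquad B_i=B\,\chi_1(x_i/L).
\]
The sawtooth function $y_i$ is well defined on $\T^2$ and smooth off the slip lines $x_i\in L\Z$. Both $A_i$ and $B_i$ vanish near these lines, and $B_i=B=1$ near $\supp A_i$.

The step has five stages. Stage $j\in\{0,\dots,4\}$ occupies the interval $[j\tau,(j+1)\tau]$, on which we put $s=s(t)=\zeta(t/\tau-j)$. The amplitude $a$, the phase $\phi$, the wave vector $k$ and the stream function $h$ of the shear are given by the following table.
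\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c}
j& a&\phi/(2\pi\lambda)&k/(2\pi\lambda)&h\\ \hline
0&(1-s)A+sA_1&x_1+x_2&(1,1)&0\\
1&A_1&x_1+x_2+sy_1&(1+s,1)&-\frac12\dot s\,y_1^2B_1\\
2&(1-s)A_1+sA_2&2x_1+x_2&(2,1)&0\\
3&A_2&2x_1+x_2+sy_2&(2,1+s)&\frac14\dot s\,y_2^2B_2\\
4&(1-s)A_2+sA'&2x_1+2x_2&(2,2)&0
\end{array}
\]
Since $\lambda L\in\Z$, we have $\lambda y_i\equiv\lambda x_i$ modulo $1$. The function $e^{i\phi}$ therefore matches at the junctions between stages, and so do $a$, $k$ and $h$. All of them are constant in time near the junctions. Hence $ae^{i\phi}$ and $h$ are smooth on $\T^2\times[0,5\tau]$. Also $0\leq a\leq1$, $|k|\sim\lambda$ and $|\dot k|\lesssim\lambda/\tau$.

Let $D_t=\partial_t+\{h,\cdot\}$. In a neighborhood of $\supp a$,
\begin{equation}\label{phase}
\nabla\phi=k(t),\qquad D_t\phi=0 .
\end{equation}
Only the second identity in stages 1 and 3 needs checking. In stage 1, $\nabla^\perp h=(0,-\dot sy_1)$ near $\supp a$, so $\{h,\phi\}=-2\pi\lambda\dot sy_1=-\partial_t\phi$. In stage 3, $\nabla^\perp h=(-\frac12\dot sy_2,0)$ near $\supp a$, so $\{h,\phi\}=-2\pi\lambda\dot sy_2=-\partial_t\phi$.

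We now define the wave $W$, the correction $g$ of the shear, and the full stream function:
\begin{equation}\label{def-eta}
\begin{gathered}
Z=|k|^{-1}ae^{i\phi},\qquad W=\re Z,\qquad g=|k|^{-1}B\Lambda h,\\
H=h+g,\qquad \eta=W+H .
\end{gathered}
\end{equation}
The function $\eta$ is smooth, vanishes outside $S_I$, and has the required values near $t=0$ and $t=5\tau$.

Since $\Lambda=-i\hat k\cdot\nabla+M_k$, the first identity in \eqref{phase} gives
\begin{equation}\label{expansion}
\Lambda W=\rho+\widetilde\rho+E,
\end{equation}
where
\[
\rho=a\cos\phi=|k|W,\qquad \widetilde\rho=b\sin\phi,\qquad b=|k|^{-1}\hat k\cdot\nabla a,\qquad E=\re M_kZ .
\]

\subsection{Estimates for the building blocks}

It is convenient to use the norm
\[
[F]=\sup_{0\le t\le5\tau}\ \sup_{1\leq p\leq\infty}\ell^{-1/p}\|F(t)\|_p .
\]
It satisfies $[FG]\leq[F][G]$, and $[F]=\sup|F|$ if $F$ vanishes outside $S_I$. Both \eqref{interp} and Lemma \ref{le-micro} carry over to this norm.

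A derivative of $\chi_1(x_i/L)$ or $\chi_2(x_i/L)$ costs $N/L=1/w$. A derivative of $A$, $A'$ or $B$ costs at most $CN/\ell\leq C/w$. Using \eqref{identities}, we get for $n\geq0$ and $m\in\{0,1\}$
\begin{equation}\label{est-ab}
[\nabla^n\partial_t^ma]\lesssim w^{-n}\tau^{-m},\qquad [\nabla^n\partial_t^mb]\lesssim N^{-6}w^{-n}\tau^{-m},
\end{equation}
and
\begin{equation}\label{est-h}
w^{-1}[\nabla^n\partial_t^mh]+[\nabla^n\partial_t^m\Lambda h]\lesssim N^{-3}w^{-n}\tau^{-m}.
\end{equation}
The bound on $\Lambda h$ follows from the one on $h$ by \eqref{interp} with $\gamma=1$ and $d=w$. As $|k|^{-1}\sim N^{-6}w$, the definition of $g$ and a second use of \eqref{interp} give
\begin{equation}\label{est-g}
w^{-1}[\nabla^n\partial_t^mg]+[\nabla^n\partial_t^m\Lambda g]\lesssim N^{-9}w^{-n}\tau^{-m}.
\end{equation}
Finally, since $w^{-1}\leq\lambda$, \eqref{est-ab} and \eqref{interp} with $d=\lambda^{-1}$ give
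\begin{equation}\label{est-W}
\lambda[\nabla^nW]+[\nabla^n\Lambda W]\lesssim\lambda^n .
\end{equation}
Estimates \eqref{est-h}--\eqref{est-W} imply \eqref{P-der} and the first bound in \eqref{P-sup}.

\subsection{The form of the force}

Insert \eqref{def-eta} and \eqref{expansion} into \eqref{force}. Because $|k|$ depends only on time, $\{W,\rho\}=0$. The remaining terms are
\[
\F[\eta]=f_T+f_N+f_O+f_S+f_E,
\]
where
\begin{align*}
f_T&=D_t(\rho+\widetilde\rho),&
f_N&=\{W,\Lambda H\}+\{g,\rho+\widetilde\rho\},\\
f_O&=\{W,\widetilde\rho\},&
f_S&=\partial_t\Lambda H+\{H,\Lambda H\},\\
f_E&=\partial_tE+\{\eta,E\}.
\end{align*}
We call these the transport, Nash, oscillation, shear and nonlocal errors. Apart from one term in $f_T$, each will be bounded by $C/(N\tau)$ in the norm $[\,\cdot\,]$. Such a bound suffices for \eqref{P-force}, since $N^{-1}\leq N^{-1/p}$.

\subsection{Transport error}

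By \eqref{phase},
\[
f_T=\partial_ta\,\cos\phi+\{h,a\}\cos\phi+(D_tb)\sin\phi .
\]
The first term cuts and refills the layers. It vanishes outside $S_I$, and also wherever $A=A_1=A_2=A'=1$. The rest of the torus has measure at most $C\ell/N$. Hence
\[
\|\partial_ta\,\cos\phi\|_p\lesssim\tau^{-1}(\ell/N)^{1/p}.
\]
The bracket $\{h,a\}$ vanishes in stages 0, 2 and 4, where $h=0$. It vanishes in stage 1, where $h$ and $a$ depend only on $x_1$ and $t$. In stage 3 we have $\partial_1h=0$ near $\supp a$, so $\{h,a\}=-\partial_2h\,\partial_1A\,\chi_2(x_2/L)$. Since $\ell\geq\tau$,
\[
[\{h,a\}]\lesssim N^{-3}\,\frac N\ell\leq\frac1{N\tau}.
\]
Lastly, \eqref{est-ab}, \eqref{est-h} and \eqref{identities} give
\[
[D_tb]\lesssim N^{-6}\tau^{-1}+N^{-9}w^{-1}\lesssim\frac1{N\tau}.
\]

\subsection{Nash error}

In stages 0, 2 and 4 we have $h=g=0$. In stages 1 and 3 we have $B=1$ near $\supp a$, and therefore
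\[
\{g,\rho\}=\{|k|^{-1}\Lambda h,|k|W\}=-\{W,\Lambda h\}.
\]
This cancellation is the purpose of $g$. What is left is $f_N=\{W,\Lambda g\}+\{g,\widetilde\rho\}$. We have $[\nabla W]\lesssim1$ and $[\nabla\widetilde\rho]\lesssim\lambda N^{-6}=w^{-1}$. By \eqref{est-g},
\[
[f_N]\lesssim N^{-9}w^{-1}\leq\frac1{N\tau}.
\]

\subsection{Oscillation error}

Since $\{\phi,\phi\}=0$,
\begin{align*}
|k|f_O&=\{a\cos\phi,\,b\sin\phi\}\\
&=\{a,b\}\sin\phi\cos\phi+b\,\{a,\phi\}\cos^2\phi-a\,\{\phi,b\}\sin^2\phi .
\end{align*}
By \eqref{est-ab}, each term on the right is bounded by $C\lambda N^{-6}w^{-1}$ and vanishes outside $S_I$. Thus
\[
[f_O]\lesssim N^{-6}w^{-1}=\frac1{N\tau}.
\]

\subsection{Shear error}

From \eqref{est-h} and \eqref{est-g},
\[
[f_S]\lesssim[\partial_t\Lambda H]+[\nabla H][\nabla\Lambda H]\lesssim N^{-3}\tau^{-1}+N^{-6}w^{-1}\lesssim\frac1{N\tau}.
\]

\subsection{Nonlocal error}

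If $c$ is smooth and supported in $\supp a$, then $\nabla_k^2(ce^{i\phi})=(\nabla^2c)e^{i\phi}$ by \eqref{phase}. Lemma \ref{le-micro} gives
\begin{equation}\label{use-micro}
[M_k(ce^{i\phi})]\lesssim\lambda^{-1}[\nabla^2c].
\end{equation}
We apply this to $Z$ and to its first derivatives. By \eqref{phase} these are
\begin{align*}
\nabla Z&=\big(|k|^{-1}\nabla a+i\hat ka\big)e^{i\phi},\\
\partial_tZ&=\big(\partial_t(|k|^{-1}a)-ia\,\hat k\cdot\nabla^\perp h\big)e^{i\phi}.
\end{align*}
By \eqref{est-ab} and \eqref{est-h}, both amplitudes in parentheses satisfy $[\nabla^2c]\lesssim w^{-2}$. Since $M_k$ commutes with $\nabla$, we obtain
\begin{equation}\label{est-E}
[E]\lesssim\frac1{\lambda^2w^2}=N^{-12},\qquad [\nabla E]+[M_k\partial_tZ]\lesssim\frac1{\lambda w^2}=\frac1{N\tau}.
\end{equation}
The operator $M_k$ depends on time through $\hat k$, so
\[
\partial_tE=\re\big(M_k\partial_tZ+i\,\partial_t\hat k\cdot\nabla Z\big).
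\]
As $\partial_t\hat k\cdot\hat k=0$, we have
\[
[\partial_t\hat k\cdot\nabla Z]=\big[|k|^{-1}\partial_t\hat k\cdot\nabla a\big]\lesssim N^{-6}\tau^{-1}.
\]
Together with $[\nabla\eta]\lesssim1$, this yields $[f_E]\lesssim(N\tau)^{-1}$.

\subsection{Concluding the proof of Proposition \ref{prop-main}}

The five estimates above prove the bound on $\F[\eta]$ in \eqref{P-force}. The second bound in \eqref{P-sup} follows from $|\rho|\leq\mathbf 1_{S_I}$ and
\[
[\Lambda\eta-\rho]\leq[\widetilde\rho]+[E]+[\Lambda H]\lesssim N^{-3}.
\]
It remains to estimate $\nabla\Lambda\eta$ outside $S_I$ when $\ell<1$. There $\nabla\Lambda\eta=\nabla E+\Lambda\nabla H$, and $\nabla E$ is controlled by \eqref{est-E}. The function $H$ is supported in $\supp B$, which is at distance at least $\ell/N$ from $\T^2\setminus S_I$. By \eqref{tail},
\[
\|\Lambda\nabla H\|_{L^p(\T^2\setminus S_I)}\lesssim\frac N\ell\,N^{-3}\ell^{1/p}\leq\frac{\ell^{1/p}}{N\tau}.
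\]
This completes the proof. \qed

\section{Proofs of the main results}\label{sec-proofs}

Throughout this section $\lambda_q=2^q$, $k_q=2\pi\lambda_q(1,1)$ and $\tau_q=N_q^{11}/\lambda_q$ for $q\geq q_0$. The numbers $N_q$ are specified below, $q_0$ is large, and $\lambda_{\rm in}=\lambda_{q_0}$.

\subsection{Proof of Theorem \ref{thm-inviscid}}

In case (a) take $N_q=2^{\lfloor\sqrt q\rfloor}$. In case (b) let $N_q$ be the largest power of $2$ with $N_q^{11}\leq2^q/q^2$, so that $\tau_q\sim q^{-2}$. In both cases
\[
\sum_q\tau_q<\infty,\qquad \sum_qN_q^{-1/p}<\infty\quad\text{for all }p<\infty .
\]
Put $t_q=1-5\sum_{j\geq q}\tau_j$. For large $q_0$ we have $t_{q_0}>0$, and all the triples $(\lambda_q,N_q,[0,1))$ are admissible.

When $\ell=1$, the resting wave is $|k_q|^{-1}\cos(k_q\cdot x)$. It does not depend on $N$ and is an exact steady state. Let $\eta$ equal this wave, with $q=q_0$, on $[0,t_{q_0}]$. On $[t_q,t_{q+1}]$ let $\eta$ be the time translate of the function given by Proposition \ref{prop-main} for $(\lambda_q,N_q,[0,1))$, with $\mathcal P=\{[0,1)\}$. Then $\eta$ is smooth on $\T^2\times[0,1)$. Set $\theta=\Lambda\eta$ and $f=\F[\eta]$ for $t<1$, and $\theta=f=0$ for $t\geq1$.

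For $t\in[t_q,t_{q+1}]$ and $0<\alpha<1$, \eqref{P-sup}--\eqref{P-force} and interpolation give
\begin{equation}\label{step-bounds}
\begin{gathered}
\|\theta\|_\infty\leq1+CN_q^{-3},\qquad \|u\|_\infty\lesssim1,\qquad \|\theta\|_{C^\alpha}+\|u\|_{C^\alpha}\lesssim\lambda_q^\alpha,\\
\|f\|_p\lesssim\tau_q^{-1}N_q^{-1/p}.
\end{gathered}
\end{equation}
Hence $\|f\|_{L^1_tL^p_x}\lesssim\sum_{q\geq q_0}N_q^{-1/p}<\infty$ for all $p<\infty$. For large $q_0$ we get $\|f\|_{L^1_tL^2_x}\leq\varepsilon$ and $|\theta|\leq1+\varepsilon$.

By \eqref{P-sup}, $\eta(t)\to0$ uniformly as $t\uparrow1$. Since $\theta$ is bounded, $\theta(t)\rightharpoonup0$ in $L^2$. The identity of Definition \ref{def-weak} holds for $t<1$ by smoothness. It extends to $t=1$ because $u\theta$ is bounded and $f$ is integrable, and then trivially to $t\leq2$. So $\theta$ is a weak solution. We have $\|\theta(t_q)\|_2=\|\theta_{\rm in}\|_2$, so \eqref{balance} on $[0,t_q]$ gives $\int_0^{t_q}\!\int f\theta=0$. Letting $q\to\infty$ shows that the total work is zero.

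In case (a), if $\alpha r<1$, then
\[
\int_{t_{q_0}}^1\big(\|\theta\|_{C^\alpha}+\|u\|_{C^\alpha}\big)^r\,dt\lesssim\sum_q2^{11\sqrt q}\,2^{(\alpha r-1)q}<\infty .
\]
In case (b), \eqref{step-bounds} gives $\|f(t)\|_p\lesssim q^2N_q^{-1/p}$ on $[t_q,t_{q+1}]$. This tends to zero exponentially in $q$. Therefore $f\in C^0_tL^p_x$, and $\|f\|_{C^0_tL^2_x}\leq\varepsilon$ for large $q_0$. \qed

\subsection{Proof of Theorem \ref{thm-viscous}}

Let $\gamma_*=\min\{1,\gamma\}$ and set
\[
\nu_q=\lambda_q^{\gamma_*-\gamma}N_q^{-12}\ \text{ in case (a)},\qquad \nu_q=\lambda_q^{-\gamma}\log q\ \text{ in case (b)}.
\]
Then $\nu_q\to0$. For $0<\nu\leq\nu_{q_0}$ let $q=q(\nu)$ be the largest index with $\nu\leq\nu_q$. Thus $\nu_{q+1}<\nu\leq\nu_q$, and $q\to\infty$ as $\nu\to0$.

Put $\omega=\nu|k_q|^\gamma$ and $\Sigma=\nu\sum_{j=q_0}^q\lambda_j^\gamma\tau_j$. In case (a) we have $\lambda_j^{\gamma-1}\leq\lambda_q^{\gamma-\gamma_*}$ for $j\leq q$, and $N_{q+1}\leq2N_q$. Hence
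\begin{equation}\label{omega-a}
\Sigma\leq q/N_q,\qquad \omega\gtrsim\lambda_q^{\gamma_*}N_q^{-12}.
\end{equation}
In case (b), for each $1\le p<\infty$ and with a constant depending on $p$ and $\gamma$,
\begin{equation}\label{omega-b}
\sum_{j=q_0}^q(\nu\lambda_j^\gamma)^p\tau_j\lesssim\frac{(\log q)^p}{q^2},\qquad \omega\gtrsim\log q .
\end{equation}
So in both cases $\Sigma\to0$, $\omega\tau_q\to0$ and $\omega\to\infty$ as $\nu\to0$.

We follow the inviscid solution up to time $t_q$ and then let the plane wave decay. Define $\theta^\nu=\theta$ for $t\leq t_q$, and for $t\geq t_q$
\[
\theta^\nu=c(t)\cos(k_q\cdot x),\qquad c(t)=\exp\Big(-\omega\int_{t_q}^t\zeta\Big(\frac{t'-t_q}{\tau_q}\Big)\,dt'\Big).
\]
Since $\theta=\cos(k_q\cdot x)$ near $t_q$, the function $\theta^\nu$ is smooth, and $|\theta^\nu|\leq1+\varepsilon$. It solves \eqref{sqg} with the smooth force
\[
f^\nu=
\begin{cases}
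f+\nu\Lambda^\gamma\theta,& t\leq t_q,\\
\omega\big(1-\zeta(\frac{t-t_q}{\tau_q})\big)\theta^\nu,& t\geq t_q .
\end{cases}
\]
This force vanishes for $t\geq t_q+\tau_q$, and $t_q+\tau_q<1$.

By \eqref{P-der} and \eqref{interp}, $\|\Lambda^\gamma\theta\|_\infty\lesssim\lambda_j^\gamma$ on $[t_j,t_{j+1}]$. Consequently
\[
|f^\nu-f\mathbf 1_{\{t<t_q\}}|\lesssim\nu\lambda_j^\gamma\quad\text{on }[t_j,t_{j+1}],\quad q_0\leq j\leq q .
\]
The same difference is $O(\nu\lambda_{q_0}^\gamma)$ before $t_{q_0}$ and zero after $t_{q+1}$. The convergence of the forces now follows from $\Sigma\to0$ in case (a), and from \eqref{omega-b} in case (b).

Up to time $t_q+\tau_q$, the dissipation $\nu\int\!\!\int\theta^\nu\Lambda^\gamma\theta^\nu$ is at most $C(\nu\lambda_{q_0}^\gamma+\Sigma)$, which tends to zero. Afterwards $\dot c=-\omega c$, and so
\[
\nu\int_{t_q+\tau_q}^2\|\Lambda^{\frac\gamma2}\theta^\nu\|_2^2\,dt=\frac14\big(c(t_q+\tau_q)^2-c(2)^2\big).
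\]
Since $e^{-\omega\tau_q}\leq c(t_q+\tau_q)\leq1$ and $c(2)\leq e^{-\omega}$, the right side tends to $\frac14$. This proves \eqref{zeroth}.

Finally, in case (a) with $\alpha r<\gamma_*$, \eqref{omega-a} gives
\[
\int_{t_q}^2\|\theta^\nu\|_{C^\alpha}^r\,dt\lesssim\lambda_q^{\alpha r}(\tau_q+\omega^{-1})\lesssim N_q^{12}\lambda_q^{\alpha r-\gamma_*}\to0 .
\]
The same integral for $\theta$ tends to zero, and $\theta^\nu=\theta$ before $t_q$. Hence $\theta^\nu\to\theta$ in $L^r_tC^\alpha_x$. \qed

\begin{Remark}
The anomaly persists in long time averages if the wave is injected again. For $2\leq t\leq3$ put
\[
\theta^\nu=\big(1-\zeta(t-2)\big)c(t)\cos(k_q\cdot x)+\zeta(t-2)\theta_{\rm in}.
\]
This depends on $x$ only through $x_1+x_2$, so the nonlinear term vanishes. On $[2,3]$ the corresponding force converges uniformly to $\zeta'(t-2)\theta_{\rm in}$, and the dissipation tends to zero. Extending with period $3$ gives uniformly bounded smooth solutions, with time-periodic convergent forces, whose mean dissipation rate tends to $\frac1{12}$.
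\end{Remark}

\subsection{Proof of Theorem \ref{thm-uniform}}

Constants in this proof may depend on $\sigma$. They do not depend on $q_0$ unless this is indicated. Let $\kappa=\frac2{23}(1-\sigma)$, so that $1-11\kappa=\sigma+\frac\kappa2$. Take
\[
N_q=2^{\lfloor\kappa q\rfloor},\qquad \ell_q=2^{-\lfloor\sigma(q-q_0)\rfloor}.
\]
Then $\tau_q\sim2^{-(\sigma+\kappa/2)q}$ and $\tau_q\leq\ell_q$. The ratios $N_{q+1}/N_q$ and $\ell_q/\ell_{q+1}$ equal $1$ or $2$. The numbers $T_q=5\sum_{j\geq q}\tau_j\ell_q/\ell_j$ satisfy
\begin{equation}\label{windows}
T_q\lesssim\tau_q,\qquad T_q=5\tau_q+\frac{\ell_q}{\ell_{q+1}}T_{q+1}.
\end{equation}
We take $q_0$ so large that $N_{q_0}\geq16$ and $T_{q_0}<1$.

\smallskip
\noindent\emph{Step 1: the schedule.}
A \emph{node} of level $q$ is a pair $v=(q,I)$, where $I$ is a dyadic interval of length $\ell_q$. Its children are the one or two nodes $(q+1,I')$ with $I'\subset I$. The triple $(\lambda_q,N_q,I)$ is admissible, and we write $W_v=W[\lambda_q,N_q,I]$.

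Each node receives a time window $[t_v,t_v+T_q)$. The root $(q_0,[0,1))$ receives $[1-T_{q_0},1)$. By \eqref{windows}, the interval $[t_v+5\tau_q,t_v+T_q)$ splits into windows for the children of $v$. We call $v$ \emph{alive} on $[t_{v'}+5\tau_{q-1},\,t_v+5\tau_q)$, where $v'$ is its parent. The root is alive on $[0,t_v+5\tau_{q_0})$. The schedule has three properties.
\begin{itemize}
\item At most two nodes of each level are alive at any time. Indeed, a node other than the root is alive only within the window of its parent, and the windows of a given level are disjoint.
\item Nodes alive at the same time have disjoint strips $S_I$, since neither of two such nodes is an ancestor of the other.
\item A node of level $q>q_0$ is alive for a time at most $2T_q$.
\end{itemize}

\smallskip
\noindent\emph{Step 2: approximate solutions.}
Fix $n>q_0$. For a node $v$ of level $q\leq n$ we define $\eta_v$ while $v$ is alive. For $t\leq t_v$ let $\eta_v=W_v$. For $t\geq t_v$ and $q<n$, let $\eta_v$ be the time translate of the function from Proposition \ref{prop-main} that ends at the sum of the resting waves of the children of $v$. For $q=n$ we simply switch the wave off:
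\[
\eta_v=c_v(t)W_v,\qquad c_v(t)=1-\zeta\big((t-t_v)/\tau_n\big).
\]
Let $\eta^n$ be the sum of $\eta_v$ over the alive nodes of level at most $n$, and put $\theta^n=\Lambda\eta^n$.

Each node of level $q<n$ ends at exactly the state in which its children begin, and each node of level $n$ ends at zero. Hence $\eta^n$ is smooth on $\T^2\times[0,1]$, with $\theta^n(0)=\theta_{\rm in}$ and $\theta^n(1)=0$. By Step 1, \eqref{P-sup} and \eqref{P-der},
\begin{equation}\label{tree-sup}
|\nabla\eta^n|\lesssim1,\qquad |\theta^n|\leq1+C\sum_{q\geq q_0}N_q^{-3}\leq1+\varepsilon
\end{equation}
for large $q_0$.

\smallskip
\noindent\emph{Step 3: the force.}
Summing over alive nodes, we have
\[
\F[\eta^n]=\sum_v\F[\eta_v]+\sum_v\nabla^\perp(\eta^n-\eta_v)\cdot\nabla\Lambda\eta_v .
\]
The field $\nabla^\perp(\eta^n-\eta_v)$ is uniformly bounded and vanishes on the strip of $v$. The second sum is therefore controlled by the second term in \eqref{P-force}. For a node of level $n$ we have $\F[\eta_v]=\dot c_v\Lambda W_v+c_v^2\F[W_v]$. It follows that
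\begin{equation}\label{tree-force}
\F[\eta^n]=f_n+\Lambda e_n,\qquad e_n=\sum_{v\text{ of level }n}\dot c_vW_v,
\end{equation}
where
\[
\|f_n(t)\|_p\lesssim\sum_{(q,I)\text{ alive at }t}\tau_q^{-1}(\ell_q/N_q)^{1/p}.
\]
Moreover $f_n=0$ before the window of the root.

Choose $1<p<(\sigma+\kappa)/(\sigma+\kappa/2)$. Then, uniformly in $n$ and $t$,
\[
\|f_n(t)\|_p\leq C(q_0)\sum_q2^{(\sigma+\kappa/2)q}\,2^{-(\sigma+\kappa)q/p}<\infty .
\]
There are $\ell_q^{-1}$ nodes of level $q$, and each contributes to $f_n$ for a time at most $2T_q\lesssim\tau_q$. Hence
\[
\|f_n\|_{L^1_{t,x}}\leq C\sum_{q\geq q_0}N_q^{-1}\leq\varepsilon
\]
for large $q_0$. Finally, $\int|\dot c_v|\,dt=1$ and $\|W_v\|_1\leq\ell_n/\lambda_n$ for nodes of level $n$. Thus $\|e_n\|_{L^1_{t,x}}\leq\lambda_n^{-1}$.

\smallskip
\noindent\emph{Step 4: the limit.}
At any time, $\eta^{n+1}-\eta^n$ is a signed sum of at most six functions $\eta_v$ of level $n$ or $n+1$. By \eqref{P-der} and interpolation,
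\[
\|\theta^{n+1}-\theta^n\|_{C^0_tB^\alpha_{r,\infty}}\lesssim\lambda_n^\alpha\ell_n^{1/r}\leq C(q_0)\,2^{(\alpha-\sigma/r)n}.
\]
So $\theta^n$ converges to a limit $\theta$ in $C^0_tB^\alpha_{r,\infty}$ whenever $0<\alpha<\sigma/r$. In particular the scalars and their velocities converge in $C^0_tL^2_x$. The limit has the required values at $t=0$ and $t=1$, and $|\theta|\leq1+\varepsilon$ by \eqref{tree-sup}.

Along a subsequence, $f_n$ converges weakly-$*$ in $L^\infty_tL^p_x$ to some $f$ with $\|f\|_{L^1_{t,x}}\leq\varepsilon$. In Definition \ref{def-weak}, the term $\Lambda e_n$ of \eqref{tree-force} contributes at most $\lambda_n^{-1}\sup|\Lambda\psi|$. Passing to the limit shows that $\theta$ is a weak solution with force $f$. \qed

\subsection{Proof of Proposition \ref{prop-rigid}}

Let $F_d$ denote the spatial convolution of $F$ with a standard even mollifier at scale $d$. The Riesz transforms are bounded on $L^3$ and commute with translations, so $\|u\|_{B^\alpha_{3,\infty}}\lesssim\|\theta\|_{B^\alpha_{3,\infty}}$. The commutator estimate of \cite{CET} and the usual bound for mollifiers give
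\[
\|(u\theta)_d-u_d\theta_d\|_{3/2}\lesssim d^{2\alpha}\|\theta\|^2_{B^\alpha_{3,\infty}},\qquad \|\nabla\theta_d\|_3\lesssim d^{\alpha-1}\|\theta\|_{B^\alpha_{3,\infty}}.
\]
The function $\theta_d$ is absolutely continuous in time. Multiplying its equation by $\theta_d$, we find for every $t$
\begin{multline}\label{mollified}
\frac12\|\theta_d(t)\|_2^2+\nu\int_0^t\|\Lambda^{\frac\gamma2}\theta_d\|_2^2\,dt'\\
=\frac12\|\theta_d(0)\|_2^2+\int_0^t\!\!\int_{\T^2}(f_d)_d\,\theta\,dx\,dt'+O\big(d^{3\alpha-1}\|\theta\|^3_{L^3_tB^\alpha_{3,\infty}}\big).
\end{multline}
For (i), let $d\to0$. The work term converges under either hypothesis, because $(f_d)_d\to f$ in $L^1_tL^2_x$ or in $L^1_{t,x}$, respectively.

For (ii), \eqref{balance} bounds $\theta^\nu$ uniformly in $L^\infty_tL^2_x$. Let $\theta_0$ be the common datum. Subtract \eqref{mollified} from \eqref{balance} at $t=T$, and use $\|\theta_d^\nu(T)\|_2\leq\|\theta^\nu(T)\|_2$. This gives
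\begin{align*}
\nu\int_0^T\|\Lambda^{\frac\gamma2}\theta^\nu\|_2^2\,dt
\leq{}&\frac12\big(\|\theta_0\|_2^2-\|(\theta_0)_d\|_2^2\big)+C\|f^\nu-(f^\nu_d)_d\|_{L^1_tL^2_x}\\
&+C\nu d^{-\gamma}+Cd^{3\alpha-1}.
\end{align*}
Let first $\nu\to0$ and then $d\to0$. \qed

\end{document}
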